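\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Separately continuous functions and the countable chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Martin's Axiom and the Open Coloring Axiom, we prove Namioka's joint continuity theorem for every Baire space $E$ with the countable chain condition. In fact, all pointwise compact sets of continuous real functions on $E$ are metrizable. A Suslin tree gives a counterexample, so these statements are independent of ZFC. No additional axioms are needed if $E$ carries a strictly positive measure, is dense in a product of separable spaces or, more generally, if all families of at most continuum many nonempty open sets in $E$ are $\sigma$-linked. We also answer Talagrand's problem affirmatively, in ZFC, for Choquet spaces with the countable chain condition.
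\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a completely regular Hausdorff space, and $C_p(E)$ is the space of continuous real functions on $E$ with the pointwise topology. A space is ccc if every disjoint family of open sets in it is countable. For undefined notions we refer to \cite{En}, \cite{Ke} and \cite{Ku}.

A space $E$ is a Namioka space if it satisfies the conclusion of Namioka's theorem \cite{N}: {\it for every compact $Y$ and every separately continuous $f:E\times Y\to\R$, there is a dense $G_\delta$-set $G\subseteq E$ such that $f$ is jointly continuous at all points of $G\times Y$.} Saint Raymond \cite{SR} showed that such spaces are Baire. Talagrand \cite{T} found a Choquet (i.e., $\alpha$-favorable) space which is not Namioka, and asked whether a separately continuous function on the product of a Baire space and a compact space has at least one point of joint continuity. Mykhaylyuk and Pol \cite{MP} constructed in ZFC a function with no such points, the first factor being again Choquet.

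On the positive side, separable Baire spaces are Namioka, cf. \cite{CT}, \cite{SR}. Most further results use games in which a player selects points, or sets with some compactness property, that have to accumulate in a prescribed place, cf. \cite{C}, \cite{SR}, \cite{D}, \cite{BB}. The counterexamples in \cite{T} and \cite{MP} are non-discrete spaces whose $G_\delta$-sets are open, so they are not ccc. This leads to the following question.

\begin{problem}\label{pb}
Is every ccc Baire space a Namioka space?
\end{problem}

An equivalent question is whether all compact subsets of $C_p(E)$ are metrizable when $E$ is ccc and Baire, cf. Lemma \ref{lem:metr}. For compact $E$ this is a theorem of Rosenthal \cite{Ro}. The closest results that we know for Baire spaces are the following. Mykhaylyuk \cite[Theorem 4.1]{M2} obtained metrizability when every regular uncountable cardinal is a caliber of $E$. Dai, Lv and Xie \cite[Theorem 2.5]{DLX} proved that Baire open subspaces of products of separable spaces are Namioka. Neither hypothesis is inherited by dense Baire subspaces.

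Our main result shows that the chain condition alone can suffice. We write MA for Martin's Axiom and OCA for Todorcevic's Open Coloring Axiom. Their conjunction follows from the Proper Forcing Axiom and is consistent relative to ZFC, cf. \cite{To}.

\begin{theorem}\label{th:main}
Assume {\rm MA} and {\rm OCA}. If $E$ is a ccc Baire space, then every compact subset of $C_p(E)$ is metrizable. Consequently, a ccc space is Namioka if and only if it is Baire.
\end{theorem}

Haydon's method of Baire trees \cite{H} turns a Suslin tree into a ccc Baire space which is not Namioka, cf. Section 6. Hence Problem \ref{pb} is undecidable in ZFC.

For the usual classes of ccc spaces, the additional axioms can be removed. A family of sets is linked if any two of its members intersect, and $\sigma$-linked if it is a countable union of linked families. Let $\cc=2^{\aleph_0}$ and consider the following strengthening of ccc:
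\begin{equation}
\text{every family of at most $\cc$ nonempty open sets in $E$ is $\sigma$-linked.}\tag{L}
\end{equation}
It holds for all dense subspaces of products of separable spaces and for all spaces with a strictly positive Borel probability measure, cf. Comment 7.1.

\begin{theorem}\label{th:zfc}
If $E$ is a Baire space satisfying {\rm (L)}, then every compact subset of $C_p(E)$ is metrizable, and $E$ is a Namioka space.
\end{theorem}

We begin with a fact which holds in ZFC for all ccc Baire spaces. It shows, in particular, that the Choquet space in \cite{MP} cannot be replaced by a ccc one.

\begin{theorem}\label{th:tal}
Let $E$ be a ccc Baire space.
\begin{enumerate}
\item[(a)] Every infinite compact subset of $C_p(E)$ contains a non-trivial convergent sequence. In particular, $\beta\N$ does not embed in $C_p(E)$.
\item[(b)] Suppose that $E$ is Choquet, or that the Continuum Hypothesis holds. Then every separately continuous $f:E\times Y\to\R$ with $Y$ compact is jointly continuous at the points of a dense $G_\delta$-subset of $E\times Y$.
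\end{enumerate}
\end{theorem}

Section 2 contains the tools common to the three proofs, which occupy Sections 3--5. Consequences for Baire classification, Banach spaces and group actions are given in Section 7, along with the questions that we could not settle.

\section{Pointwise compact sets of functions on a Baire space}

In Sections 2--5, $E$ is a Baire space and $K$ is a nonempty compact subset of $C_p(E)$. We use the Baire property of $E$ mostly in this form: if countably many closed sets cover a nonempty open set $W$, then one of them contains a nonempty open subset of $W$.

Each $b\in E$ determines a continuous function $\hat b(y)=y(b)$ on $K$. For a nonempty closed $H\subseteq K$ and reals $r<s$, put
$$
m_H(b)=\min_{y\in H}y(b),\qquad M_H(b)=\max_{y\in H}y(b),\qquad \osc_H=M_H-m_H,
$$
$$
O(H;r,s)=\{b\in E: m_H(b)<r,\ M_H(b)>s\}.
$$
The functions $M_H$, $-m_H$ and $\osc_H$ are lower semicontinuous, so $O(H;r,s)$ is open. By compactness, if $H_0\supseteq H_1\supseteq\dots$ and $H=\bigcap_nH_n$, then
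\begin{equation}\label{eq:lim}
m_{H_n}\nearrow m_H\quad\text{and}\quad M_{H_n}\searrow M_H\quad\text{pointwise on }E.
\end{equation}

Let $b_\xi\in E$ and $r_\xi<s_\xi$ for $\xi\in\Gamma$. A function $y$ {\it realizes} a partial map $\sigma$ from $\Gamma$ to $\{0,1\}$ if $y(b_\xi)\le r_\xi$ whenever $\sigma(\xi)=0$, and $y(b_\xi)\ge s_\xi$ whenever $\sigma(\xi)=1$. The points $b_\xi$ are {\it independent on $H$} if every finite $\sigma$ is realized in $H$. In that case the elements of $H$ which realize some $x\in\{0,1\}^\Gamma$ form a closed set, and the assignment $y\mapsto x$ maps this set continuously onto $\{0,1\}^\Gamma$.

We call $K$ {\it generically equicontinuous} if, for every $\eps>0$, each nonempty open set in $E$ contains a nonempty open $V$ such that
\begin{equation}\label{eq:equi}
|y(b)-y(b')|\le\eps\quad\text{for all }y\in K\text{ and }b,b'\in V.
\end{equation}
Since $E$ is Baire, this means that $K$ is equicontinuous at the points of a dense $G_\delta$-set. For separately continuous $f:E\times Y\to\R$ with $Y$ compact, the set $\{f(\cdot,y):y\in Y\}$ is compact in $C_p(E)$, and it is equicontinuous at $b$ exactly when $f$ is jointly continuous on $\{b\}\times Y$. Thus $E$ is Namioka if and only if all compact subsets of $C_p(E)$ are generically equicontinuous. The first lemma is well known, cf. \cite{CT}, \cite{M2}.

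\begin{lemma}\label{lem:metr}
If $K$ is metrizable, then it is generically equicontinuous. The converse holds if $E$ is ccc.
\end{lemma}

\begin{proof}
If $\{g_i:i\in\N\}$ is norm dense in $C(K)$, then the closed sets $\{b:\|\hat b-g_i\|\le\eps/2\}$ cover $E$. This gives the first assertion.

For the converse, take for each $n\ge1$ a maximal disjoint family of nonempty open sets satisfying \eqref{eq:equi} with $\eps=1/n$. Pick a point in each member of each family, obtaining a countable set $S$. If $y,y'\in K$ agree on $S$, then for every $n$ we have $|y-y'|\le2/n$ on a dense set. So $y=y'$, and $K$ embeds in $\R^S$.
\end{proof}

The next lemma finds large sets of functions which almost agree on an open set. It rests on the standard fact that irreducible maps preserve $\pi$-weight.

\begin{lemma}\label{lem:flat}
Let $\varphi$ map a closed set $H\subseteq K$ continuously onto a compact space $L$ with a countable $\pi$-base. For every nonempty open $W\subseteq E$ and $\eps>0$, there are a closed $Z\subseteq H$ and a nonempty open $V\subseteq W$ such that $\varphi(Z)$ has nonempty interior in $L$ and $\osc_Z\le\eps$ on $V$.
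\end{lemma}

\begin{proof}
Let $F\subseteq H$ be a minimal closed set with $\varphi(F)=L$. Let $\{G_i:i\in\N\}$ be a $\pi$-base of $L$, and put $Z_i=F\cap\varphi^{-1}(\overline{G_i})$. If $G$ is nonempty and open in $F$, then the nonempty open set $L\setminus\varphi(F\setminus G)$ contains some $\overline{G_i}$, and hence $Z_i\subseteq G$. Each $\hat b$ has oscillation at most $\eps$ on some such $G$. Therefore the closed sets $\{b:\osc_{Z_i}(b)\le\eps\}$ cover $E$, and one of them contains a nonempty open $V\subseteq W$.
\end{proof}

For a sequence $(y_n)$ in $K$ and an infinite $A\subseteq\N$, let $H(A)$ be the set of cluster points of $(y_n)_{n\in A}$. Then
$$
m_{H(A)}(b)=\liminf_{n\in A}y_n(b),\qquad M_{H(A)}(b)=\limsup_{n\in A}y_n(b).
$$
The sequence is {\it steady} if, for each infinite $A\subseteq\N$, we have $m_{H(A)}=m_{H(\N)}$ and $M_{H(A)}=M_{H(\N)}$ outside a meager set, which may depend on $A$. A {\it steady set} is the set of cluster points of a steady sequence.

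Let $(y_n)$ be steady, with the set of cluster points $H$, and let $A\subseteq\N$ be infinite. Directly from the definition, for all $b\in O(H;r,s)$ outside a meager set,
\begin{equation}\label{eq:split}
\{n\in A:y_n(b)<r\}\quad\text{and}\quad\{n\in A:y_n(b)>s\}\quad\text{are infinite.}
\end{equation}

\begin{lemma}\label{lem:steady}
If $E$ is ccc, then every sequence in $K$ has a steady subsequence.
\end{lemma}

\begin{proof}
For rational $t$ consider the open sets
$$
O^+_t(A)=\{b:M_{H(A)}(b)>t\},\qquad O^-_t(A)=\{b:m_{H(A)}(b)<t\}.
$$
They decrease when $A$ decreases modulo finite sets. We claim that there is an infinite $A$ such that $O^\pm_t(A')$ is dense in $O^\pm_t(A)$ for both signs, all $t$ and all infinite $A'\subseteq A$.

Otherwise, taking pseudo-intersections at limit steps, we obtain infinite sets $A_\alpha$, $\alpha<\omega_1$, decreasing modulo finite sets, such that for each $\alpha$ one of the sets $O^\pm_t(A_\alpha)\setminus\overline{O^\pm_t(A_{\alpha+1})}$ is nonempty. Uncountably many $\alpha$ share the sign and the number $t$, and the corresponding open sets are disjoint. This contradicts ccc.

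If $A$ is as claimed and $A'\subseteq A$ is infinite, then $m_{H(A')}=m_{H(A)}$ and $M_{H(A')}=M_{H(A)}$ outside the union of the countably many nowhere dense sets $O^\pm_t(A)\setminus O^\pm_t(A')$.
\end{proof}

\section{Proof of Theorem \ref{th:tal}}

\subsection{Convergent sequences}
Suppose that $K$ is infinite and has no non-trivial convergent sequences. Then no infinite closed subset of $K$ is scattered, so each of them maps continuously onto $[0,1]$.

Moreover, a decreasing sequence of infinite closed sets $F_n\subseteq K$ has infinite intersection. Indeed, choose distinct points $y_n\in F_n$. All cluster points of $(y_n)$ lie in $\bigcap_nF_n$, and if there were only finitely many, some subsequence would converge.

We define decreasing infinite closed sets $H_\alpha$, $\alpha<\omega_1$, starting with $H_0=K$ and taking intersections at limit steps. Given $H_\alpha$, choose a rational $\eps_\alpha>0$ for which $W_\alpha=\{b:\osc_{H_\alpha}(b)>\eps_\alpha\}$ is nonempty. Lemma \ref{lem:flat} with $L=[0,1]$ gives an infinite closed $H_{\alpha+1}\subseteq H_\alpha$ and a nonempty open $V_\alpha\subseteq W_\alpha$ such that $\osc_{H_{\alpha+1}}\le\eps_\alpha$ on $V_\alpha$.

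If $\alpha<\beta$ and $\eps_\alpha=\eps_\beta=\eps$, then $\osc_{H_\beta}$ is at most $\eps$ on $V_\alpha$ and exceeds $\eps$ on $V_\beta$. So uncountably many of the sets $V_\alpha$ are pairwise disjoint, a contradiction. This proves (a).

Let us record a consequence. If a closed subset of $K$ maps continuously onto a space containing $\beta\N$, then choosing one preimage of each $n\in\N$ and taking the closure gives a copy of $\beta\N$ in $K$. Therefore, for ccc $E$,
\begin{equation}\label{eq:cube}
\text{no closed subset of $K$ maps continuously onto $\{0,1\}^{\cc}$ or $[0,1]^{\cc}$.}
\end{equation}

\subsection{Points of joint continuity}
The product $E\times Y$ is Baire. So, to prove (b), it suffices to show that for each $\eps>0$ every nonempty open rectangle $U\times V$ contains a nonempty open rectangle on which $f$ has oscillation at most $5\eps$.

Assume first that $E$ is Choquet and that this fails for $U\times V$ and $\eps$. We shall produce a copy of $\beta\N$, as Mykhaylyuk did in \cite{M1} for everywhere discontinuous functions. Fix $y^*\in V$ and let $g(b,y)=|f(b,y)-f(b,y^*)|$.

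For every nonempty open $U'\subseteq U$, the open set
$$
G(U')=\{y\in V:g(b,y)>2\eps\text{ for some }b\in U'\}
$$
is dense in $V$. Indeed, suppose that $g\le2\eps$ on an open rectangle $U'\times V'$. Shrinking $U'$ so that $f(\cdot,y^*)$ has oscillation at most $\eps$ on it, we make the oscillation of $f$ on $U'\times V'$ at most $5\eps$.

Now let $U_1,\dots,U_m\subseteq U$ be nonempty and open. Pick $b_i\in U_i$, and then pick $y\in\bigcap_iG(U_i)$ so close to $y^*$ that $g(b_i,y)<\eps$ for all $i$. On each $U_i$, the function $g(\cdot,y)$ takes a value below $\eps$ and a value above $2\eps$.

Using this at each level of the binary tree, we choose points $y_n\in V$ and nonempty open sets $U_t\subseteq U$, $t\in\{0,1\}^{<\omega}$, as follows. The set $U_\emptyset$ is the reply of a fixed winning strategy in the Choquet game to $U$. For $t$ of length $n$, the sets $U_{t0}$ and $U_{t1}$ are its replies, in the play leading to $U_t$, to
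$$
\{b\in U_t:g(b,y_n)<\eps\}\quad\text{and}\quad\{b\in U_t:g(b,y_n)>2\eps\},
$$
respectively. Along each branch the sets $U_t$ have a common point. Hence, for every $A\subseteq\N$, there is $b$ with $g(b,y_n)<\eps$ for $n\in A$ and $g(b,y_n)>2\eps$ for $n\notin A$. It follows that the closure of $\{g(\cdot,y_n):n\in\N\}$ in the compact set $\{g(\cdot,y):y\in Y\}\subseteq C_p(E)$ is a copy of $\beta\N$. This contradicts (a).

Assume next the Continuum Hypothesis, and let $K=\{f(\cdot,y):y\in\overline V\}$. By Shapirovskii's theorem \cite{Sh}, a compact space all of whose points have uncountable $\pi$-character maps onto $[0,1]^{\omega_1}$. So, by \eqref{eq:cube}, some point of $K$ has a countable local $\pi$-base $\{G_i:i\in\N\}$. The sets $V_i=\{y\in V:f(\cdot,y)\in G_i\}$ are open and nonempty, and each function $f(b,\cdot)$ has oscillation at most $\eps$ on one of them. Since $E$ is Baire, a single $V_i$ serves all $b$ in a nonempty open $U'\subseteq U$. Fix $y\in V_i$ and shrink $U'$ so that $f(\cdot,y)$ has oscillation at most $\eps$ on it. Then the oscillation of $f$ on $U'\times V_i$ is at most $3\eps$. \qed

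\section{Proof of Theorem \ref{th:main}}

Let us state what is needed from set theory, cf. \cite{To}, \cite{Ku}. OCA is the following assertion: {\it if a graph on a separable metrizable space $X$ has an edge set which is open in $X^2$ minus the diagonal, then either it has an uncountable complete subgraph, or $X$ is a countable union of sets spanning no edges.}

OCA implies $\cc>\aleph_1$, so under MA and OCA the product of two ccc spaces is ccc. Also, MA implies $\mathfrak p=\cc$. This means that any family of fewer than $\cc$ subsets of $\N$ with infinite finite intersections has an infinite pseudo-intersection.

Throughout this section $E$ is ccc. We divide the proof into three steps, each using one of these three principles.

\subsection{Sequential compactness}

\begin{proposition}\label{pr:seq}
If $\mathfrak p=\cc$, then $K$ is sequentially compact.
\end{proposition}

\begin{proof}
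By Lemma \ref{lem:steady}, it is enough to show that every steady sequence $(y_n)$ converges. If it does not, its set of cluster points $H$ has two distinct elements, and $W=O(H;r,s)$ is nonempty for some $r<s$.

We shall choose $b_\xi\in W$, $\xi<\cc$, so that for every finite partial map $\sigma$ from $\cc$ to $\{0,1\}$ the set
$$
N_\sigma=\{n:\ y_n(b_\xi)<r\text{ if }\sigma(\xi)=0,\text{ and }y_n(b_\xi)>s\text{ if }\sigma(\xi)=1\}
$$
is infinite. Suppose that this has been done for $\xi<\alpha$. The cube $\{0,1\}^\alpha$ has a countable dense subset $X$. For each $x\in X$, use $\mathfrak p=\cc$ to find an infinite $A_x$ almost contained in $N_\sigma$ for all finite $\sigma\subseteq x$. Every $N_\sigma$ defined so far almost contains some $A_x$. Hence it suffices to take $b_\alpha\in W$ satisfying \eqref{eq:split} for each of the countably many sets $A_x$.

The points $b_\xi$, $\xi<\cc$, are independent on $K$, which contradicts \eqref{eq:cube}.
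\end{proof}

\subsection{Separable compact sets}
The use of OCA below is modelled on Todorcevic's separation arguments for gaps \cite{To}.

\begin{proposition}\label{pr:sep}
Assume {\rm OCA}. If $K$ is separable and sequentially compact, then it is metrizable.
\end{proposition}

\begin{proof}
Composing with a homeomorphism of $\R$ onto $(0,1)$, we may assume that the elements of $K$ take values in $[0,1]$. Let $D$ be a countable dense subset of $K$. To each nonempty open $V\subseteq E$ assign the point
$$
x_V=\bigl(\textstyle\inf_Vd,\ \sup_Vd\bigr)_{d\in D}\in([0,1]^2)^D,
$$
and let $X$ be the set of these points. Join $x_V$ and $x_{V'}$ by an edge if, for some $d\in D$, the intervals $[\inf_Vd,\sup_Vd]$ and $[\inf_{V'}d,\sup_{V'}d]$ are disjoint. This graph is open, and an edge between $x_V$ and $x_{V'}$ implies $V\cap V'=\emptyset$. Since $E$ is ccc, OCA gives $X=\bigcup_nX_n$, where the sets $X_n$ are nonempty and span no edges.

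Put $\psi_n(d)=\sup\{\inf_Vd:x_V\in X_n\}$. Then
\begin{equation}\label{eq:psi}
\textstyle\inf_Vd\le\psi_n(d)\le\sup_Vd\quad\text{whenever }x_V\in X_n\text{ and }d\in D.
\end{equation}
The formula $\rho(d,e)=\sum_n2^{-n}|\psi_n(d)-\psi_n(e)|$ defines a totally bounded pseudometric on $D$. We claim that $\hat b|_D$ is $\rho$-uniformly continuous for every $b\in E$.

Otherwise, there are $\eps>0$ and $d_k,e_k\in D$ with $\rho(d_k,e_k)\to0$ and $e_k(b)-d_k(b)\ge\eps$. Passing to subsequences, we may assume that $d_k\to d$ and $e_k\to e$ in $K$. Choose $r,s$ with $d(b)<r<s<e(b)$. The open neighbourhood $\{d<r\}\cap\{e>s\}$ of $b$ is covered by the closed sets
$$
\bigcap_{k\ge l}\bigl(\{d_k\le r\}\cap\{e_k\ge s\}\bigr),\qquad l\in\N.
$$
So one of them contains a nonempty open set $V$. If $x_V\in X_n$, then \eqref{eq:psi} gives $\psi_n(e_k)-\psi_n(d_k)\ge s-r$ for all large $k$. This contradicts $\rho(d_k,e_k)\to0$ and proves the claim.

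The $\rho$-uniformly continuous functions on $D$ form a separable space in the supremum norm. As $D$ is dense in $K$, the set $\{\hat b:b\in E\}$ is norm separable in $C(K)$. It separates the points of $K$, so $K$ is metrizable.
\end{proof}

\subsection{The general case}
The last step adapts Kurepa's proof that the square of a Suslin line is not ccc.

\begin{proposition}\label{pr:mono}
If $E\times E$ is ccc and all separable closed subsets of $K$ are metrizable, then $K$ is metrizable.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{lem:metr}, there are a nonempty open $U$ and $\eps>0$ such that \eqref{eq:equi} fails for every nonempty open $V\subseteq U$.

We choose $y_\alpha\in K$ and nonempty open $V_\alpha\subseteq U$ for $\alpha<\omega_1$. The closure of $\{y_\beta:\beta<\alpha\}$ is metrizable, so Lemma \ref{lem:metr} gives $V_\alpha$ on which every $y_\beta$, $\beta<\alpha$, has oscillation at most $\eps$. Then we take $y_\alpha$ with oscillation greater than $\eps$ on $V_\alpha$. The sets
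$$
\{(b,b')\in V_\alpha\times V_\alpha:|y_\alpha(b)-y_\alpha(b')|>\eps\},\qquad\alpha<\omega_1,
$$
are nonempty, open and pairwise disjoint, a contradiction.
\end{proof}

Under MA and OCA, Propositions \ref{pr:seq} and \ref{pr:sep} show that every separable closed subset of $K$ is metrizable. By Proposition \ref{pr:mono}, so is $K$. Hence $E$ is Namioka, by Lemma \ref{lem:metr}. Since Namioka spaces are Baire \cite{SR}, Theorem \ref{th:main} follows. \qed

\section{Proof of Theorem \ref{th:zfc}}

In this section $E$ satisfies (L), and in particular it is ccc. We first show that a non-metrizable compact set gives rise to a steady set with more than one point. Then we show that there are no such steady sets.

\subsection{Producing steady sets}

\begin{lemma}\label{lem:produce}
Let $W\subseteq E$ be open and $r'<r<s<s'$. Suppose that $y_\alpha\in K$ and $b_\alpha\in W$, $\alpha<\omega_1$, satisfy
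$$
y_\alpha(b_\alpha)\ge s'\qquad\text{and}\qquad y_\beta(b_\alpha)\le r'\quad\text{for }\beta>\alpha.
$$
Then there is a steady sequence with terms among the $y_\alpha$ whose set of cluster points $H$ satisfies $W\cap O(H;r,s)\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose not, and fix $t\in(s,s')$. Let $\alpha<\omega_1$, and let $\bar\beta=(\beta_k)$ be a strictly increasing sequence of countable ordinals above $\alpha$. Take a steady subsequence of $(y_{\beta_k})$, with the set of cluster points $H$. The open set
$$
W'=\{b\in W:y_\alpha(b)>t,\ m_H(b)<r\}
$$
contains $b_\alpha$, and by our supposition $M_H\le s<t$ on $W'$. So at each point of $W'$ almost all terms of the subsequence are at most $t$. Since $E$ is Baire, there is a nonempty open set $V(\alpha,\bar\beta)\subseteq W'$. We can choose it so that
\begin{equation}\label{eq:V}
y_\alpha>t\text{ on }V(\alpha,\bar\beta),\qquad y_{\beta_k}\le t\text{ on }V(\alpha,\bar\beta)\text{ for infinitely many }k.
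\end{equation}

There are $\cc$ pairs $(\alpha,\bar\beta)$. By (L), the sets $V(\alpha,\bar\beta)$ can be distributed among linked families $\mathcal P_n$, $n\in\N$. Put
$$
C_n=\{\alpha<\omega_1:y_\alpha>t\text{ on some member of }\mathcal P_n\}.
$$
Choose $\alpha<\omega_1$ outside all those finite intersections of the sets $C_n$ which are countable. Then we can choose $\alpha<\beta_0<\beta_1<\dots$ so that $\beta_k\in C_n$ whenever $n\le k$ and $\alpha\in C_n$.

Let $V(\alpha,\bar\beta)\in\mathcal P_n$. By \eqref{eq:V}, $\alpha\in C_n$, and there is $k\ge n$ such that $y_{\beta_k}\le t$ on $V(\alpha,\bar\beta)$. But $\beta_k\in C_n$, so $y_{\beta_k}>t$ on some member of $\mathcal P_n$. These two members of $\mathcal P_n$ are disjoint, a contradiction.
\end{proof}

Suppose that $K$ is not metrizable, and consider the compact set
$$
K'=\{|y-y'|:y,y'\in K\}\subseteq C_p(E).
$$
No countable subset of $E$ separates the elements of $K$. So we can choose $h_\alpha\in K'$ and $b_\alpha\in E$, $\alpha<\omega_1$, with $h_\alpha(b_\alpha)>0$ and $h_\beta(b_\alpha)=0$ for $\beta>\alpha$. Passing to an uncountable set of indices, we may assume that $\inf_\alpha h_\alpha(b_\alpha)>0$. Lemma \ref{lem:produce} then gives a steady subset of $K'$ with more than one point. In view of Lemma \ref{lem:metr}, Theorem \ref{th:zfc} is therefore a consequence of the following statement, applied to $K'$.

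\begin{proposition}\label{pr:single}
If $E$ is a Baire space satisfying {\rm (L)}, then every steady subset of a compact set $K\subseteq C_p(E)$ is a singleton.
\end{proposition}

\subsection{Shrinking steady sets}
We shall apply Lemma \ref{lem:flat} to the following space $L$.

\begin{lemma}\label{lem:L}
Let $\omega_1$ be partitioned into uncountable sets $\Gamma_j$, $j\in\N$. There is a closed set $L\subseteq\{0,1\}^{\omega_1}$ with a countable $\pi$-base and the following property. For every nonempty open $G\subseteq L$ and every $j$, there is an uncountable $I\subseteq\Gamma_j$ such that $G$ projects onto $\{0,1\}^I$.
\end{lemma}

\begin{proof}
Partition $\omega_1$ into a countably infinite set $J$ and sets $I_i$, $i\in\N$, such that all the intersections $I_i\cap\Gamma_j$ are uncountable. Let $\{c_i:i\in\N\}$ be dense in the Cantor set $C=\{0,1\}^J$. Its complement $X$ is also dense in $C$.

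For each $i$, partition $C\setminus\{c_i\}$ into nonempty clopen sets $C_{i,k}$, $k\in\N$, converging to $c_i$. The cube $\{0,1\}^{I_i}$ is separable, so it contains a sequence $(z_{i,k})_k$ all of whose tails are dense. Define a continuous map $g_i:X\to\{0,1\}^{I_i}$ by $g_i=z_{i,k}$ on $X\cap C_{i,k}$. Let $L$ be the closure of the graph
$$
\{(x,(g_i(x))_{i\in\N}):x\in X\}\subseteq C\times\prod_i\{0,1\}^{I_i}=\{0,1\}^{\omega_1}.
$$

For nonempty clopen $B\subseteq C$, the set $L_B=\{l\in L:l|_J\in B\}$ is clopen in $L$ and is the closure of the part of the graph over $B\cap X$. By continuity of the maps $g_i$, the sets $L_B$ form a countable $\pi$-base of $L$. If $c_i\in B$, then $B$ contains $C_{i,k}$ for almost all $k$. Hence the projection of $L_B$ to $\{0,1\}^{I_i}$ is compact and dense, so it is the whole cube. Thus $I=I_i\cap\Gamma_j$ is as required.
\end{proof}

\begin{lemma}\label{lem:shrink}
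Let $H_0\supseteq H_1\supseteq\dots$ be steady sets and $H=\bigcap_kH_k$. For $j\in\N$, let $V_j$ be open and $u_j<v_j$, with $V_j\cap O(H;u_j,v_j)\ne\emptyset$. Then for every nonempty open $W\subseteq E$ and $\eps>0$, there are a nonempty open $Q\subseteq W$ and steady sets $H'_j\subseteq H$ such that, for all $j$,
$$
\osc_{H'_j}\le\eps\text{ on }Q\qquad\text{and}\qquad V_j\cap O(H'_j;u_j,v_j)\ne\emptyset.
$$
\end{lemma}

\begin{proof}
Choose $u'_j<u_j$ and $v'_j>v_j$ such that $W_j=V_j\cap O(H;u'_j,v'_j)$ is nonempty. Notice that $W_j\subseteq O(H_k;u'_j,v'_j)$ for all $k$. Let $(y^k_n)_n$ be a steady sequence whose set of cluster points is $H_k$, and let $\Gamma_j$ and $L$ be as in Lemma \ref{lem:L}.

By recursion on $\xi<\omega_1$ we pick points $b_\xi$, where for $\xi\in\Gamma_j$ the point $b_\xi$ lies in $W_j$ and is given the thresholds $u'_j<v'_j$. We require that, for every $k$ and every finite partial map $\sigma$ from $\omega_1$ to $\{0,1\}$, the set $\{n:y^k_n\text{ realizes }\sigma\}$ be infinite. At stage $\xi$ only countably many such sets have been defined. So \eqref{eq:split} provides $b_\xi$, as $W_j$ is not meager.

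Taking cluster points, we see that every finite $\sigma$ is realized in each $H_k$, and hence in $H$. So the points $b_\xi$ are independent on $H$. Let $\varphi$ be the associated map of a closed subset of $H$ onto $\{0,1\}^{\omega_1}$. Apply Lemma \ref{lem:flat} to $\varphi^{-1}(L)$. We obtain a closed $Z\subseteq\varphi^{-1}(L)$ and a nonempty open $Q\subseteq W$ such that $\osc_Z\le\eps$ on $Q$ and $\varphi(Z)$ has nonempty interior in $L$.

Fix $j$, and take an uncountable $I\subseteq\Gamma_j$ such that $\varphi(Z)$ projects onto $\{0,1\}^I$. For $\alpha\in I$, choose $z_\alpha\in Z$ such that $\varphi(z_\alpha)|_I$ is the characteristic function of $\{\alpha\}$. Then $z_\alpha(b_\alpha)\ge v'_j$, and $z_\beta(b_\alpha)\le u'_j$ for $\beta\in I\setminus\{\alpha\}$. Lemma \ref{lem:produce} gives a steady set $H'_j\subseteq Z$ with $V_j\cap O(H'_j;u_j,v_j)\ne\emptyset$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:single}}
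Suppose that $H_0$ is a steady set with more than one point, and choose $r_0<s_0$ such that $U_0=O(H_0;r_0,s_0)$ is nonempty. Put $\eps=(s_0-r_0)/2$ and $\tau_n=4^{-n-1}\eps$ for $n\ge0$, so that
\begin{equation}\label{eq:tau}
\sum_{k\ge0}\tau_k=\frac\eps3,\qquad\sum_{k>n}\tau_k=\frac{\tau_n}3.
\end{equation}
Let $\mathfrak M$ be an elementary submodel of a sufficiently large initial segment of the universe, of cardinality $\cc$, closed under countable sequences, and containing $E$, its topology, $K$ and $H_0$. By (L), the family $\mathcal P$ of nonempty open subsets of $E$ which belong to $\mathfrak M$ is the union of linked families $\mathcal P_n$, $n\ge0$. We shall shrink $H_0$ repeatedly, trying at step $n$ to make its oscillation small on a member of $\mathcal P_n$.

(A). A {\it position} is a quadruple $p=(H,U,r,s)\in\mathfrak M$, where $H$ is a steady set and $U$ is a nonempty open subset of $O(H;r,s)$. Given a position $p$ of rank $n$ and $V\in\mathcal P$ with $V\subseteq U$, we define a position $p[V]$ of rank $n+1$.

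{\it Case 1.} There are a steady set $H'\subseteq H$ in $\mathfrak M$ and $Q\in\mathcal P_n$ such that $\osc_{H'}\le\eps$ on $Q$ and the set $U'=V\cap O(H';r+\tau_n,s-\tau_n)$ is nonempty. We fix such an $H'$ and put $p[V]=(H',U',r+\tau_n,s-\tau_n)$.

{\it Case 2.} Otherwise, we put $p[V]=(H,V,r,s)$.

In both cases the open set of $p[V]$ belongs to $\mathcal P$ and is contained in $V$. As the successors of $p$, take a maximal family of positions $p[V]$ with pairwise disjoint open sets. This family is countable, so it belongs to $\mathfrak M$. The union $G$ of its open sets is dense in $U$, since otherwise $V=U\setminus\overline G\in\mathcal P$ would contradict maximality.

Starting from the position $p_0=(H_0,U_0,r_0,s_0)$ of rank $0$, we obtain a tree of positions. At each rank their open sets are pairwise disjoint and have a union dense in $U_0$. Since $E$ is Baire, there are a point $b$ and a branch
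$$
p_n=(H_n,U_n,r_n,s_n),\qquad p_{n+1}=p_n[V_n],
$$
such that $b\in U_{n+1}\subseteq V_n$ for all $n$.

(B). Let $H=\bigcap_nH_n$, $r=\lim r_n$ and $s=\lim s_n$. By \eqref{eq:tau}, $s-r\ge4\eps/3$. By \eqref{eq:lim}, $m_H(b)\le r$ and $M_H(b)\ge s$. Hence $b$ belongs to the open set $W=\{\osc_H>\eps\}$ and to each of the sets
$$
V_j\cap O(H;\,r+\tau_j/2,\,s-\tau_j/2),\qquad j\in\N.
$$
Lemma \ref{lem:shrink} gives a nonempty open $Q\subseteq W$ and steady sets $H'_j\subseteq H$ such that, for all $j$,
\begin{equation}\label{eq:final}
\osc_{H'_j}\le\eps\text{ on }Q\quad\text{and}\quad V_j\cap O(H'_j;\,r+\tau_j/2,\,s-\tau_j/2)\ne\emptyset.
\end{equation}
The sequence $(p_n,V_n)_n$ belongs to $\mathfrak M$. By elementarity, $Q$ and the sets $H'_j$ can be chosen in $\mathfrak M$. In particular, $Q\in\mathcal P_n$ for some $n$. Consider the passage from $p_n$ to $p_{n+1}$.

Suppose that Case 1 occurred. Then $\osc_H\le\osc_{H_{n+1}}\le\eps$ on some $Q'\in\mathcal P_n$. Since $Q\subseteq W$, the sets $Q$ and $Q'$ are disjoint. This is impossible, because $\mathcal P_n$ is linked.

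Suppose that Case 2 occurred. Then $r_{n+1}=r_n$ and $s_{n+1}=s_n$, so \eqref{eq:tau} gives $r\le r_n+\tau_n/3$ and $s\ge s_n-\tau_n/3$. Consequently
$$
O(H'_n;\,r+\tau_n/2,\,s-\tau_n/2)\subseteq O(H'_n;\,r_n+\tau_n,\,s_n-\tau_n).
$$
By \eqref{eq:final}, the set $H'_n\subseteq H_n$ and $Q$ satisfy the condition of Case 1, again a contradiction.

This proves Proposition \ref{pr:single}, and with it Theorem \ref{th:zfc}. \qed

\section{An example concerning Suslin trees}

The following is a version of Haydon's construction \cite{H}. We include the short verification to complete the proof of independence. Recall that Suslin trees exist in the constructible universe, cf. \cite{Ku}.

\begin{proposition}
If there is a Suslin tree, then there is a ccc Baire space which is not Namioka.
\end{proposition}

\begin{proof}
Take a normal Suslin tree $T$. Thus $T$ has a root, each node has infinitely many immediate successors and has successors at all higher levels, and any two nodes $u,v$ have a greatest lower bound $u\wedge v$. Let $E$ be $T$ with the topology generated by the cones $T_t=\{u:u\ge t\}$ and their complements.

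A basic neighbourhood of $u$ contains the cones over all but finitely many immediate successors of $u$. So the cones form a $\pi$-base, and $E$ is ccc. A dense open set contains the cones over a maximal antichain. This antichain is countable, so the set contains all nodes from some level on. The same is then true of any countable intersection of dense open sets, and hence $E$ is Baire.

Let $K\subseteq C_p(E)$ consist of $0$ and the characteristic functions of the cones. To see that $K$ is compact, let $y\ne0$ be the pointwise limit of these characteristic functions along an ultrafilter $\mathcal U$ on $T$. Then $y(u)=1$ if and only if $\{t:t\le u\}\in\mathcal U$. So $y^{-1}(1)$ is closed upwards and closed under $\wedge$, and therefore it is a cone.

Each cone is split by a smaller one. Hence $K$ is not generically equicontinuous, and $E$ is not Namioka.
\end{proof}

\section{Comments}

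\subsection{Spaces satisfying (L)}
Separable spaces satisfy (L), and (L) passes to dense subspaces. Consider at most $\cc$ nonempty open sets in a product of separable spaces. They contain basic open sets which together depend on at most $\cc$ coordinates, and the corresponding subproduct is separable. So every dense subspace of such a product satisfies (L). Thus Theorem \ref{th:zfc} extends the result on Baire open subspaces in \cite{DLX}, for compact second factors, to all Baire spaces which are dense in an open subset of the product.

Suppose next that $E$ has a Borel probability measure which is positive on nonempty open sets. The measure algebra generated by at most $\cc$ sets embeds in the measure algebra of $\{0,1\}^{\cc}$. The nonzero elements of the latter form a $\sigma$-linked family, by a theorem of Dow and Stepr\=ans \cite{DS}. So $E$ satisfies (L).

\subsection{Concerning the hypotheses}
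If $E$ is not ccc, then uncountably many nonzero continuous functions with disjoint cozero sets form, together with $0$, a non-metrizable compact subset of $C_p(E)$. Hence, under MA and OCA, Rosenthal's characterization holds for all Baire spaces: {\it a Baire space $E$ is ccc if and only if every compact subset of $C_p(E)$ is metrizable.}

The Baire property cannot be omitted either. For any compact $Y$, the space $E=C_p(Y)$ is dense in $\R^Y$ and so satisfies (L), while $Y$ embeds in $C_p(E)$.

\subsection{Some consequences}
Let $E$ be a Baire space which satisfies (L) or, assuming MA and OCA, is merely ccc.

Every separately continuous $f:E\times Y\to\R$ with $Y$ compact factors through $E\times K$, where $K=\{f(\cdot,y):y\in Y\}$ is metrizable. Hence $f$ is a pointwise limit of a sequence of continuous functions, cf. \cite{Ru}, \cite{M3}. By contrast, the function in \cite{MP} does not have the Baire property.

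If $\phi$ is a weakly continuous map of $E$ into a Banach space, then $K=\{x^*\circ\phi:\|x^*\|\le1\}$ is metrizable, and $\|\phi(b)-\phi(b')\|=\|\hat b-\hat b'\|_{C(K)}$. So $\phi$ has norm separable range and is norm continuous at the points of a dense $G_\delta$-set.

If $E$ is also a right topological group, then every separately continuous action of $E$ on a locally compact space is jointly continuous. This extension of Ellis' theorem follows because $E$ is Namioka, cf. \cite[Theorem 1.2]{DLX}.

\subsection{Concerning Theorems \ref{th:main} and \ref{th:tal}}
Talagrand's problem for ccc Baire spaces has a positive answer under the Continuum Hypothesis, and also under MA and OCA. We do not know whether this is a theorem of ZFC. We also do not know whether MA with $\cc>\aleph_1$ suffices in Theorem \ref{th:main}, or whether every ccc Choquet space is Namioka in ZFC.

\end{document}
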